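\documentclass[10pt]{amsart}

\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\def\B{{\mathcal{B}}}
\def\E{{\mathcal{E}}}
\def\K{{\mathcal{K}}}
\def\R{{\mathbb{R}}}
\def\C{{\mathbb{C}}}
\def\N{{\mathbb{N}}}
\def\Z{{\mathbb{Z}}}

\begin{document}

\title[Aleksandrov's problem for surjections]{Aleksandrov's problem through\\ the facial structure of dual balls}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Aleksandrov's problem asks when a mapping that preserves distance one must be an isometry.
We solve it for surjections between arbitrary real Banach spaces which preserve distance one in both directions.
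We describe all such mappings, and show that a non-isometric one exists exactly when the space has a nonzero ideal of continuous functions with integer weights.
The same criterion decides whether all step-isometries between dense subsets are isometries, which answers a question of Balogh, Walters and Zs\'ak.
In particular, both questions have an affirmative answer for every complex Banach space and for every smooth space of dimension at least two.
We also settle them for the self-adjoint parts of C$^*$-algebras and of preduals of von Neumann algebras.
\end{abstract}
\maketitle
\thispagestyle{empty}

\section{Introduction}
In 1953, Beckman and Quarles \cite{BQ} proved that a mapping of the Euclidean space $\R^n$, $n\geq 2$, into itself is an isometry as soon as it preserves distance one.
Aleksandrov \cite{A} asked in 1970 for which spaces a single distance has this effect.
There are non-surjective counterexamples on infinite-dimensional Hilbert space, so it is natural to assume surjectivity, as in the Mazur-Ulam theorem.
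We study the problem in the form considered by Rassias and \v{S}emrl \cite{RS}.
A mapping $T$ \emph{preserves distance one in both directions} if $\|x-y\|=1 \Longleftrightarrow \|T(x)-T(y)\|=1$.

\begin{problem}\label{Aleksandrov}
For which real Banach spaces $X$ with $\dim X\geq 2$ is every surjection from $X$ onto a real normed space that preserves distance one in both directions an affine isometry?
\end{problem}

Rassias and \v{S}emrl showed that such a surjection preserves all integer distances.
By the theorem of Benz and Berens \cite{BB}, it is therefore an isometry when the spaces are strictly convex.
Some condition on $X$ is needed: on the plane with the maximum norm, one may apply to each coordinate any increasing homeomorphism of $\R$ that commutes with $t\mapsto t+1$.\smallskip

A related question came from the theory of random geometric graphs, initiated by Bonato and Janssen \cite{BJ}.
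A bijection $T$ between subsets of normed spaces is a \emph{step-isometry} if
\begin{equation}\label{step}
\|x-y\|<n \Longleftrightarrow \|T(x)-T(y)\|<n
\end{equation}
for all $x,y$ in its domain and all $n\in\N=\{1,2,\ldots\}$.
We call a real Banach space $X$ \emph{rigid} if every step-isometry from a dense subset of $X$ onto a dense subset of a real Banach space extends to an affine surjective isometry.

\begin{problem}\label{BWZ}
Which real Banach spaces are rigid?
\end{problem}

Balister, Bollob\'as, Gunderson, Leader and Walters \cite{BBGLW} classified step-isometries in finite dimension, where the only obstruction is a decomposition $X=\R\oplus_\infty Z$.
Balogh, Walters and Zs\'ak \cite{BWZ} singled out Problem \ref{BWZ} as a key question in infinite dimension, and answered it for a class of spaces that includes the strictly convex reflexive ones.
To our knowledge, neither problem has been solved for general Banach spaces, or even for general complex Banach spaces.\smallskip

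Our method resembles in outline Mori's work \cite{Mo} on Tingley's problem, which concerns isometries between unit spheres.
There the faces of the unit ball are recognized from the metric and are handled through the extreme points of the dual ball that support them.
The only possible linear extension is constructed, and its difference from the given mapping is then examined face by face.
Our mappings need not be isometric on any sphere, so neither the results of \cite{Mo} nor the general solution of Tingley's problem announced in \cite{O} apply.
They do, however, preserve balls of large integer radius, and such balls approximate the half-spaces defined by extreme functionals.
This is enough to compare our mappings with a linear isometry, one extreme functional at a time.
Fourier analysis then determines what freedom is left.\smallskip

In Section \ref{face}, we collect the known results that we need, including this approximation of half-spaces.

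In Section \ref{structure}, we describe all step-isometries between dense subsets of Banach spaces. Up to a linear isometry, they are the bijections $\Phi$ satisfying $\varphi(\Phi(x))=h_\varphi(\varphi(x))$ for every extreme point $\varphi$ of the dual ball, where $h_\varphi$ is an increasing homeomorphism of $\R$ that commutes with $t\mapsto t+1$.

In Section \ref{main}, we solve Problems \ref{Aleksandrov} and \ref{BWZ}, which turn out to have the same answer. The exceptional spaces are exactly those that admit a representation
\[
\{0\}\neq C_0(\Omega,m)\oplus\{0\}\subset X\subset C_b(\Omega,m)\oplus_\infty Z,
\]
where the spaces of continuous functions carry the norm $\sup|u|/m$ for an integer-valued function $m$. We deduce several simple tests for rigidity. An example shows that the arithmetic nature of the criterion cannot be avoided.

In Section \ref{appl}, we apply the result to operator algebras and to random geometric graphs.

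In Section \ref{problem}, we discuss the versions of Aleksandrov's problem that our method does not reach.

\section{Extreme points of dual balls and their use in Aleksandrov's problem}\label{face}
Normed spaces are real unless stated otherwise.
For a nonzero Banach space $X$, let $\B_{X^*}$ be the closed unit ball of the dual and $\E$ the set of its extreme points.
We write $\K$ for the weak$^*$-closure of $\E$, and put $\K_0:=\K\setminus\{0\}$.
Subsets of $X^*$ carry the weak$^*$-topology unless another one is specified.
By the Krein-Milman theorem,
\begin{equation}\label{KM}
\|x\|=\max_{\varphi\in\E}\varphi(x),\qquad x\in X.
\end{equation}

The first lemma reduces Problem \ref{Aleksandrov} to step-isometries. We include its short proof.

\begin{lemma}[Rassias and \v{S}emrl \cite{RS}]\label{lem-RS}
Let $X,Y$ be normed spaces with $\dim X\geq2$, and let $T:X\to Y$ be a surjection that preserves distance one in both directions. Then $T$ is a step-isometry.
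\end{lemma}
\begin{proof}
If $x\neq y$, the point $x+(x-y)/\|x-y\|$ is at distance one from $x$ but not from $y$. So $T$ is injective.
It maps spheres of radius one onto spheres of radius one, and hence $\dim Y\geq 2$.
Since the unit spheres are connected, every vector of norm at most $2$ is a sum of two unit vectors.
By induction, for $n\geq2$, two points are at distance at most $n$ if and only if they are joined by $n$ steps of length one.
Thus $T$ maps the closed ball $\B(x,n)$ onto $\B(T(x),n)$ for $n\geq 2$.

Now $\|x-y\|\leq1$ is equivalent to $\B(y,2)\subset\B(x,3)$.
So this relation is preserved in both directions, and therefore so is $\|x-y\|<1$.
Finally, $\|x-y\|<n$ means that $x$ and $y$ are joined by $n$ steps of length less than one.
\end{proof}

The linear candidate will be supplied by the following form of the Hyers-Ulam theorem.

\begin{theorem}[Dilworth \cite{Di}, \v{S}emrl and V\"ais\"al\"a \cite{SV}]\label{thm-HU}
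Let $F:X\to Y$ be a mapping between Banach spaces such that
\[
\sup_{x,x'\in X}\bigl|\|F(x)-F(x')\|-\|x-x'\|\bigr|<\infty,\qquad \sup_{y\in Y}\operatorname{dist}(y,F(X))<\infty .
\]
Then there is a linear surjective isometry $U:X\to Y$ such that $F-U$ is bounded.
\end{theorem}

\begin{theorem}[Rainwater \cite{Ra}]\label{thm-R}
If $(y_n)$ is a bounded sequence in a Banach space and $\varphi(y_n)\to0$ for every $\varphi\in\E$, then $y_n\to0$ weakly.
\end{theorem}

Extreme functionals can be recognized from distances to far away points.
The next proposition is a version of the known fact that they are horofunctions; see Walsh \cite{W}.

\begin{proposition}\label{prop-horo}
Let $\Sigma$ be a dense subset of a Banach space $X$, $\varphi\in\K$ and $a\in\R$. There are nets $z_\alpha\in\Sigma$ and $n_\alpha\in\N$ with $n_\alpha\to\infty$ such that
\[
\|z_\alpha-x\|-n_\alpha\to a-\varphi(x)\qquad\text{for every } x\in X.
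\]
\end{proposition}
\begin{proof}
Fix a finite set $F\subset X$ and $\varepsilon>0$.
It suffices to find arbitrarily large $n\in\N$ and corresponding $z\in\Sigma$ such that $\|z-x\|-n$ is within $3\varepsilon$ of $a-\varphi(x)$ for all $x\in F$.
Choose $\varphi'\in\E$ within $\varepsilon$ of $\varphi$ on $F$.
By Choquet's lemma, the weak$^*$-open slices containing an extreme point form a neighbourhood base at that point.
Hence there are a unit vector $u\in X$ and $\eta>0$ such that every $\psi\in\B_{X^*}$ with $\psi(u)>1-\eta$ is within $\varepsilon$ of $\varphi'$ on $F$.

Let $x\in F$ and $t>2\|x\|/\eta$.
If $\psi\in\B_{X^*}$ norms $tu-x$, then $\psi(u)\geq 1-2\|x\|/t>1-\eta$. Thus $\|tu-x\|\leq t-\varphi'(x)+\varepsilon$.
Evaluating a functional that norms $u$, we also get $\|tu-x\|\geq t-\varphi'(x)-\varepsilon$.
Take $t=n+a$ with $n$ large, and $z\in\Sigma$ with $\|z-tu\|<\varepsilon$.
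\end{proof}

\section{Step-isometries between dense subsets of Banach spaces}\label{structure}
The purpose of this section is to prove the following description.

\begin{theorem}\label{thm-structure}
Let $X,Y$ be nonzero Banach spaces and $T:\Sigma\to\Sigma'$ a bijection between dense subsets $\Sigma\subset X$ and $\Sigma'\subset Y$. The following conditions are equivalent.
\begin{enumerate}[$(a)$]
\item $T$ is a step-isometry.
\item $T$ satisfies \eqref{step} for all integers $n\geq2$.
\item There are a linear surjective isometry $U:X\to Y$ and increasing homeomorphisms $h_\varphi$ of $\R$, $\varphi\in\E$, such that $h_\varphi(t+1)=h_\varphi(t)+1$ for $t\in\R$ and
\[
\varphi(U^{-1}T(x))=h_\varphi(\varphi(x)),\qquad x\in\Sigma,\ \varphi\in\E .
\]
\end{enumerate}
In this case $T$ preserves every integer distance in both directions.
\end{theorem}

Suppose that $(c)$ holds. For $n\in\N$, the numbers $h_\varphi(s)-h_\varphi(t)-n$ and $s-t-n$ have the same sign.
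Since the maximum in \eqref{KM} is attained, $\|T(x)-T(y)\|-n$ and $\|x-y\|-n$ have the same sign.
This proves $(a)$ and the last assertion. Clearly $(a)$ implies $(b)$.

Now suppose that $(b)$ holds. Then $T$ changes distances by at most $2$.
Choose $\sigma:X\to\Sigma$ which is the identity on $\Sigma$ and moves each point by at most $1$.
Theorem \ref{thm-HU}, applied to $T\circ\sigma$, gives a linear surjective isometry $U$ and a constant $C$ such that $\Phi:=U^{-1}\circ T$ satisfies
\begin{equation}\label{bounded}
\|\Phi(x)-x\|\leq C,\qquad x\in\Sigma .
\end{equation}
The mapping $\Phi$ has dense range in $X$ and satisfies \eqref{step} for $n\geq2$.
The next lemma completes the proof of the theorem. It also covers limits of extreme points, which we shall need later.

\begin{lemma}\label{lem-h}
For every $\varphi\in\K_0$ there is a unique continuous function $h_\varphi:\R\to\R$ such that
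\[
\varphi(\Phi(x))=h_\varphi(\varphi(x)),\qquad x\in\Sigma.
\]
It is nondecreasing and satisfies $h_\varphi(t+1)=h_\varphi(t)+1$. It is a homeomorphism if $\varphi\in\E$. The function $(\varphi,t)\mapsto h_\varphi(t)$ is continuous on $\K_0\times\R$.
\end{lemma}
\begin{proof}
Uniqueness holds because $\varphi(\Sigma)$ is dense in $\R$.

Let $a\in[0,1)$ and take $z_\alpha$, $n_\alpha$ from Proposition \ref{prop-horo}.
By \eqref{bounded}, after passing to a subnet, the convex functions $y\mapsto\|\Phi(z_\alpha)-y\|-n_\alpha$ converge pointwise on $X$ to a convex function $\beta$ with $|\beta(y)-a+\varphi(y)|\leq C$.
A bounded convex function on $X$ is constant. Hence $\beta=b-\varphi$ for some $b\in\R$.
Put $h(a+j):=b+j$ for $j\in\Z$.

If $x\in\Sigma$ and $\varphi(x)>a+j$, then eventually $\|z_\alpha-x\|<n_\alpha-j$.
So eventually $\|\Phi(z_\alpha)-\Phi(x)\|<n_\alpha-j$, which gives $\varphi(\Phi(x))\geq b+j$.
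The case $\varphi(x)<a+j$ is analogous.
Letting $a$ vary, we obtain $h:\R\to\R$ with $h(t+1)=h(t)+1$ and
\begin{equation}\label{mono}
\varphi(x)>t\ \Longrightarrow\ \varphi(\Phi(x))\geq h(t),\qquad
\varphi(x)<t\ \Longrightarrow\ \varphi(\Phi(x))\leq h(t)
\end{equation}
for all $x\in\Sigma$ and $t\in\R$.
By density $h$ is nondecreasing, and $\varphi(\Phi(x))$ lies between the one-sided limits of $h$ at $\varphi(x)$.
So we can put $h_\varphi:=h$ once we know that $h$ has no jump.
Assume that the interval $I:=(h(a-),h(a+))$ is nonempty for some $a\in\R$.\smallskip

Suppose first that $\varphi\in\E$. Since $\|\varphi\|=1$, the open set
\[
\{(y,y')\in X\times X\mid \varphi(y)\in I,\ \varphi(y')\in I+2,\ \|y'-y\|<2\}
\]
is nonempty, so it contains a pair $(\Phi(x),\Phi(x'))$.
By \eqref{mono} we have $\varphi(x)=a$ and $\varphi(x')=a+2$, whereas \eqref{step} gives $\|x'-x\|<2$.
This is a contradiction, and so $h_\varphi$ exists for $\varphi\in\E$.
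The same argument for $\Phi^{-1}$ provides a continuous inverse of $h_\varphi$.

Now let $\varphi\in\K_0$ be arbitrary.
Choose $x\in X$ with $\varphi(x)=a$, and sequences $x_n,x_n'\in\Sigma$ converging to $x$ with $\varphi(x_n)<a<\varphi(x_n')$.
The sequence $\Phi(x_n')-\Phi(x_n)$ is bounded. It tends to zero at every $\psi\in\E$, because $h_\psi$ is continuous.
By Theorem \ref{thm-R} it is weakly null.
But by \eqref{mono} its values at $\varphi$ are at least $h(a+)-h(a-)$. This is again a contradiction.\smallskip

For joint continuity, fix $(\varphi,t)$ and $\varepsilon>0$.
Choose $x,x'\in\Sigma$ with $\varphi(x)<t<\varphi(x')$ such that $\varphi(\Phi(x))$ and $\varphi(\Phi(x'))$ are within $\varepsilon$ of $h_\varphi(t)$.
For $(\psi,s)$ near $(\varphi,t)$ we have $\psi(x)<s<\psi(x')$, and hence $\psi(\Phi(x))\leq h_\psi(s)\leq\psi(\Phi(x'))$.
Both bounds are within $2\varepsilon$ of $h_\varphi(t)$ when $\psi$ is close enough to $\varphi$.
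\end{proof}

If every $h_\varphi$, $\varphi\in\E$, is a translation, then $\Phi(x)-x$ does not depend on $x$, and $T$ extends to an affine surjective isometry.
It remains to decide when anything else can happen.

\section{Aleksandrov's problem between Banach spaces}\label{main}
Let $\Omega$ be a Hausdorff space and $m:\Omega\to\N$ a lower semicontinuous function.
We denote by $C_b(\Omega,m)$ the space of continuous functions $u:\Omega\to\R$ with
\[
\|u\|:=\sup_{\omega\in\Omega}\frac{|u(\omega)|}{m(\omega)}<\infty ,
\]
and by $C_0(\Omega,m)$ the subspace of those $u$ for which $\{|u|\geq\varepsilon m\}$ is compact for every $\varepsilon>0$.
These are weighted spaces in the sense of Nachbin \cite{Na}.
A continuous function dominated in modulus by an element of $C_0(\Omega,m)$ belongs to $C_0(\Omega,m)$.
Truncation shows that the bounded functions are dense in this space.

We say that a Banach space $X$ has an \emph{integer-weighted ideal} if there are $\Omega$, $m$ and a Banach space $Z$ such that, up to a linear isometry,
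\begin{equation}\label{ideal}
\{0\}\neq C_0(\Omega,m)\oplus\{0\}\subset X\subset C_b(\Omega,m)\oplus_\infty Z .
\end{equation}
The simplest examples have $m=1$: they are $\R\oplus_\infty Z$, and the real spaces $C_0(L)$ with $L$ nonempty and locally compact.

\begin{theorem}\label{thm-main}
For a real Banach space $X$ with $\dim X\geq2$, the following conditions are equivalent.
\begin{enumerate}[$(a)$]
\item $X$ is rigid.
\item Every surjection from $X$ onto a real normed space that preserves distance one in both directions is an affine isometry.
\item $X$ has no integer-weighted ideal.
\end{enumerate}
If they fail, there is a bi-Lipschitz bijection of $X$ onto itself which preserves distance one in both directions and is not an isometry.
\end{theorem}

The implication $(a)\Rightarrow(b)$ follows from Lemma \ref{lem-RS}, on viewing the target as a dense subset of its completion.

For $(b)\Rightarrow(c)$ and the last assertion, assume \eqref{ideal}.
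Choose a nonzero $v\in C_0(\Omega,m)$ with $|v|\leq1/(4\pi)$, and define $T:X\to X$ by
\[
T(u,z):=(u+v\sin(2\pi u),z).
\]
Since $T-\mathrm{id}$ is $\frac12$-Lipschitz, $T$ is a bi-Lipschitz bijection.
At a point $\omega$, the number $u(\omega)/m(\omega)$ is transformed by
\[
g_\omega(s):=s+\frac{v(\omega)}{m(\omega)}\sin(2\pi m(\omega)s).
\]
This function commutes with $s\mapsto s+1$, and its derivative lies in $[\frac12,\frac32]$.
Therefore $|g_\omega(s)-g_\omega(s')|-1=\theta(|s-s'|-1)$ for some $\theta\in[\frac12,\frac32]$.
Taking suprema, we see that $T$ preserves distance one in both directions.
As $T-\mathrm{id}$ is bounded and not constant, $T$ is not affine. By the Mazur-Ulam theorem it is not an isometry.\smallskip

We turn to $(c)\Rightarrow(a)$.
Let a step-isometry from a dense subset of $X$ onto a dense subset of a Banach space be given, and keep the notation of Section \ref{structure}.
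For $\varphi\in\K_0$ put
\[
k_\varphi(t):=h_\varphi(t)-t,\qquad c_n(\varphi):=\int_0^1k_\varphi(t)e^{-2\pi int}\,dt .
\]
The function $k_\varphi$ has period one and satisfies
\begin{equation}\label{k}
k_\varphi(\varphi(x))=\varphi(\Phi(x)-x),\qquad x\in\Sigma .
\end{equation}
In particular $|k_\varphi|\leq C$.
Since $h_\varphi$ is monotone, the variation of $k_\varphi$ on $[0,1]$ is at most $2$, so $|c_n(\varphi)|\leq1/|n|$ for $n\neq0$.

If both $\varphi$ and $\lambda\varphi$ belong to $\K_0$, then \eqref{k} gives $k_{\lambda\varphi}(\lambda t)=\lambda k_\varphi(t)$.
Consequently, for $\varphi\in\K_0$ and $r\in\R\setminus\{0\}$, the number
\[
\gamma(r\varphi):=r\lim_{R\to\infty}\frac1{2R}\int_{-R}^Rk_\varphi(t)e^{-2\pi irt}\,dt
\]
depends only on the functional $r\varphi$.
It equals $rc_r(\varphi)$ if $r\in\Z$, and it is zero otherwise.
Let $\Lambda\subset X^*\setminus\{0\}$ be the set where $\gamma$ is defined and nonzero.
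Consider also the compact sets $D_n:=\bigcup_{j=-n}^nj\K$, $n\in\N$.
We record three facts.
\begin{enumerate}[$(\Lambda1)$]
\item If $\varphi\in\K_0$ and $r\varphi\in\Lambda$, then $r\in\Z$.
\item For $\varphi\in\K_0$, the function $h_\varphi$ is a translation if and only if $\R\varphi\cap\Lambda=\emptyset$.
\item $\gamma$ is continuous on $D_n\setminus\{0\}$. In particular, $\Lambda\cap D_n$ is open in $D_n$.
\end{enumerate}
The first two are immediate. For the third, note that $D_n\setminus\{0\}$ is a finite union of relatively closed sets $j\K_0$, and that $c_j$ is continuous by Lemma \ref{lem-h}.

By \eqref{KM}, we may regard $X$ as a closed subspace of the real space $C_0(\K_0)$.
Let $X^\perp$ be the set of finite real Radon measures on $\K_0$ that annihilate $X$.
For $e\in X$ put $W_e:=\{\omega\in X^*\mid 1<\omega(e)<2\}$.
The next lemma is the main step.

\begin{lemma}\label{lem-Fourier}
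Let $e\in X$, and let $u$ be a bounded Borel function on $X^*$ that vanishes outside $\Lambda\cap W_e$. Then
\[
\widetilde u(\varphi):=\sum_{n\in\Z\setminus\{0\}}\frac{u(n\varphi)}{n},\qquad\varphi\in\K_0,
\]
is a bounded Borel function, and $\int\widetilde u\,d\mu=0$ for every $\mu\in X^\perp$.
\end{lemma}
\begin{proof}
The integers $n$ with $n\varphi\in W_e$ have the same sign and satisfy $N<|n|<2N$, where $N=1/|\varphi(e)|$. There are none if $\varphi(e)=0$. Hence
\begin{equation}\label{harmonic}
\sum_{n\,:\,n\varphi\in W_e}\frac1{|n|}\leq2 ,
\end{equation}
and $\widetilde u$ is bounded and Borel.
Fix $\mu\in X^\perp$. By \eqref{k}, the equality
\begin{equation}\label{zero}
\int k_\varphi(\varphi(x))\,d\mu(\varphi)=0
\end{equation}
holds for $x\in\Sigma$. By dominated convergence it holds for all $x\in X$.

Define a complex measure $\nu$ on $W_e$ by
\[
\int w\,d\nu:=\int\sum_{n\neq0}c_n(\varphi)w(n\varphi)\,d\mu(\varphi),
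\]
where $w$ is a bounded Borel function on $W_e$, extended by zero.
By \eqref{harmonic} and the bound $|c_n|\leq1/|n|$, this is a norm-convergent sum of continuous images of Radon measures.
So $\nu$ is a finite Radon measure. We claim that $\nu=0$.

Take $x_1=e$ and $x_2,\ldots,x_d\in X$, and put $\rho(\omega):=(\omega(x_1),\ldots,\omega(x_d))$.
Let $p$ be a smooth function with compact support in $(1,2)\times\R^{d-1}$.
Write $p(y)=\int_{\R^d}q(s)e^{2\pi i\langle s,y\rangle}ds$ with $q$ integrable, and set $x_s:=\sum_js_jx_j$. For each $\varphi\in\K_0$,
\[
\int_{\R^d}q(s)\,k_\varphi(\varphi(x_s))\,ds=\sum_{n\neq0}c_n(\varphi)\,p(\rho(n\varphi)).
\]
Indeed, the Fej\'er means of $k_\varphi$ converge uniformly, $p(0)=0$, and the sum on the right has only finitely many nonzero terms.
Integrating with respect to $\mu$, and using Fubini's theorem and \eqref{zero}, we obtain $\int p\circ\rho\,d\nu=0$.
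Thus the image of $\nu$ under every such $\rho$ is zero, that is, $\nu$ vanishes on cylinder sets.
Between a compact set and an open set containing it there is always a cylinder set. By regularity, $\nu=0$.

Finally, for $\delta>0$, let $w:=u/\gamma$ on $\{\omega\in\Lambda\mid|\gamma(\omega)|\geq\delta\}$ and $w:=0$ elsewhere.
This function is bounded, and it is Borel by $(\Lambda3)$.
We have $c_n(\varphi)w(n\varphi)=u(n\varphi)/n$ when $|\gamma(n\varphi)|\geq\delta$, and the product is zero otherwise.
Let $\delta\to0$ in the equality $\int w\,d\nu=0$. The estimate \eqref{harmonic} justifies dominated convergence, and we get $\int\widetilde u\,d\mu=0$.
\end{proof}

Recall that a subspace $V\subset X^*$ is an \emph{$L$-summand} if $X^*=V\oplus_1V'$ for some subspace $V'$; see \cite{HWW}.
In that case, every extreme point of $\B_{X^*}$ lies in $V$ or in $V'$, and the extreme points of the unit ball of $V$ are extreme in $\B_{X^*}$.

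\begin{proposition}\label{prop-L}
If $\omega_0\in\Lambda$, then $\R\omega_0$ is an $L$-summand of $X^*$, $\omega_0/\|\omega_0\|\in\E$, and $\|\omega_0\|\in\N$.
In particular, for $\varphi\in\E$, the function $h_\varphi$ is a translation unless $\R\varphi$ is an $L$-summand.
\end{proposition}
\begin{proof}
Choose $e$ with $\omega_0\in W_e$, and let $u$ be the indicator function of $\{\omega_0\}$. Put $\ell:=\K_0\cap\R\omega_0$.
By $(\Lambda1)$, $\widetilde u(\varphi)\omega_0=\varphi$ for $\varphi\in\ell$, and $\widetilde u=0$ off $\ell$.

By the Hahn-Banach and Riesz theorems, every $\omega\in X^*$ is a weak$^*$-integral $\int\varphi\,d\mu(\varphi)$, where $\mu$ is a real Radon measure on $\K_0$ which may be chosen with $\|\mu\|=\|\omega\|$. Set
\[
P\omega:=\int_\ell\varphi\,d\mu(\varphi)=\Bigl(\int\widetilde u\,d\mu\Bigr)\omega_0 .
\]
By Lemma \ref{lem-Fourier}, this does not depend on the representing measure.
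So $P$ is linear, and it is a projection onto $\R\omega_0$ because $\ell\neq\emptyset$.
If $\|\mu\|=\|\omega\|$, then
\[
\|P\omega\|+\|\omega-P\omega\|\leq|\mu|(\ell)+|\mu|(\K_0\setminus\ell)=\|\omega\|.
\]
Thus $\R\omega_0$ is an $L$-summand, and $\omega_0/\|\omega_0\|\in\E$.
Now $(\Lambda1)$ gives $\|\omega_0\|\in\N$. The last assertion follows from $(\Lambda2)$.
\end{proof}

Suppose that our step-isometry does not extend to an affine surjective isometry.
By $(\Lambda2)$ there is $\omega_0\in\Lambda$. Fix $e$ with $\omega_0\in W_e$, and put $n_0:=\|\omega_0\|$.
Call a subset of $\Lambda\cap W_e$ \emph{thin} if it meets each line through the origin at most once.

\begin{lemma}\label{lem-thin}
There is a function $v:\bigcup_nD_n\to[0,1]$ with continuous restriction to each $D_n$, such that $v(\omega_0)=1$ and $\{v>0\}$ is thin.
\end{lemma}
\begin{proof}
We first show that a compact thin set $A\subset D_n$ has a compact thin neighbourhood in $D_n$.
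By Proposition \ref{prop-L}, two distinct points of $\Lambda\cap W_e\cap D_n$ on the same line differ by a factor from the finite set $Q:=\{i/j\mid 1\leq i,j\leq n,\ i\neq j\}$.
Since $A\cap\lambda A=\emptyset$ for $\lambda\in Q$, compactness gives an open set $V\supset A$ with $V\cap\lambda V=\emptyset$ for all $\lambda\in Q$.
The set $V\cap\Lambda\cap W_e\cap D_n$ is thin, and it is open in $D_n$ by $(\Lambda3)$. So it contains a compact neighbourhood of $A$.

Applying this to $\{\omega_0\}\subset D_{n_0}$, we get a continuous function $v_{n_0}:D_{n_0}\to[0,1]$ with thin support and $v_{n_0}(\omega_0)=1$.
Suppose that $v_n:D_n\to[0,1]$ is continuous with thin support.
Extend it continuously to $D_{n+1}$ by Tietze's theorem.
Multiply the extension by a Urysohn function which equals $1$ on $\operatorname{supp}v_n$ and is supported in a compact thin neighbourhood of that set in $D_{n+1}$.
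The product $v_{n+1}$ extends $v_n$ and has thin support.
The union $v$ of the functions $v_n$ is as required.
\end{proof}

We can now finish the proof of Theorem \ref{thm-main}.
Put $\Omega:=\{v>0\}$, and note that $\Omega\cap D_n$ is open in $D_n$ for every $n$.
Declare a subset of $\Omega$ to be open if its intersection with each $\Omega\cap D_n$ is relatively weak$^*$-open.
This topology is finer than the weak$^*$-topology, and it agrees with it on each $\Omega\cap D_n$.
By Proposition \ref{prop-L}, $m(\omega):=\|\omega\|$ is a lower semicontinuous function from $\Omega$ to $\N$, and $\omega\in D_{m(\omega)}$.
For $N\geq1/\varepsilon$, the closed set $\{v\geq\varepsilon m\}$ lies in the compact subset $\{\omega\in D_N\mid v(\omega)\geq\varepsilon\}$ of $\Omega$.
Hence $0\neq v|_\Omega\in C_0(\Omega,m)$.

Let $\E':=\{\varphi\in\E\mid\R\varphi\cap\Omega=\emptyset\}$ and $Z:=\ell^\infty(\E')$.
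The remaining points of $\E$ are exactly the functionals $\pm\omega/m(\omega)$ with $\omega\in\Omega$.
By \eqref{KM}, the mapping
\[
X\ni x\mapsto\bigl((\omega(x))_{\omega\in\Omega},(\varphi(x))_{\varphi\in\E'}\bigr)\in C_b(\Omega,m)\oplus_\infty Z
\]
is a linear isometry.
We have to show that its range contains $(u,0)$ for each $u\in C_0(\Omega,m)$.
The range is closed, so we may assume that $|u|\leq1$.

Extend $u$ by zero to $X^*$. The extension is Borel, since $u$ is continuous on each of the locally compact sets $\Omega\cap D_n$.
As $\Omega$ is thin, $(\Lambda1)$ shows that
\[
\widetilde u(\varphi)=
\begin{cases}
u(n\varphi)/n&\text{if } n\varphi\in\Omega \text{ for some } n\in\Z,\\
0&\text{if } \R\varphi\cap\Omega=\emptyset,
\end{cases}
\]
and that these two cases exhaust $\K_0$.
Each set $\{\varphi\in\K_0\mid n\varphi\in\Omega\}$ is open in $\K_0$, and $\widetilde u$ is continuous on it.
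If $|\widetilde u(\varphi)|\geq\varepsilon$, then $\varphi=\omega/n$ with $\omega\in\Omega$, $|n|\leq1/\varepsilon$ and $|u(\omega)|\geq\varepsilon|n|\geq\varepsilon m(\omega)$. Thus
\[
\{|\widetilde u|\geq\varepsilon\}\subset\K\cap\bigcup_{0<|n|\leq1/\varepsilon}\frac1n\{|u|\geq\varepsilon m\}.
\]
The right-hand side is a compact subset of $\K_0$, all of whose points fall under the first case.
It follows that $\widetilde u$ is also continuous at the points of the second case, and that it vanishes at infinity.

So $\widetilde u\in C_0(\K_0)$.
By Lemma \ref{lem-Fourier} and the Hahn-Banach theorem, there is $x\in X$ with $\varphi(x)=\widetilde u(\varphi)$ for all $\varphi\in\K_0$.
Then $\omega(x)=u(\omega)$ for $\omega\in\Omega$, and $\varphi(x)=0$ for $\varphi\in\E'$.
We have obtained \eqref{ideal}, which proves Theorem \ref{thm-main}. \hfill$\Box$

\begin{corollary}\label{cor-tests}
Let $X$ be a real Banach space with $\dim X\geq2$.
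\begin{enumerate}[$(a)$]
\item If $X^*$ has no one-dimensional $L$-summand, then $X$ is rigid. In particular, every complex Banach space is rigid as a real space.
\item Suppose that $X$ contains no isometric copy of $c_0$; for instance, let $X$ be reflexive. Then $X$ is rigid if and only if it is not of the form $\R\oplus_\infty Z$.
\item If $X$ contains no isometric copy of $\ell^\infty_2$, then $X$ is rigid. This covers all smooth spaces and all strictly convex spaces.
\end{enumerate}
\end{corollary}
\begin{proof}
$(a)$ The first statement follows from Proposition \ref{prop-L}.
If $X$ is complex, its real dual is isometric to its complex dual.
For a unit vector $\varphi$ in the latter, $\|\varphi+ti\varphi\|=\sqrt{1+t^2}$.
If $X^*=\R\varphi\oplus_1V'$, write $i\varphi=\alpha\varphi+\psi$ with $\alpha\in\R$ and $0\neq\psi\in V'$.
Then the same norm equals $|1+t\alpha|+|t|\|\psi\|$, which is not differentiable at $t=0$. This is impossible.\smallskip

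\noindent
$(b)$, $(c)$ It suffices to show that \eqref{ideal} implies that $X=\R\oplus_\infty Z'$ for some $Z'$, or that $X$ contains $c_0$ isometrically.
Suppose that, for some nonzero $v\in C_0(\Omega,m)$, every continuous function on $\Omega$ is constant on $A:=\{v\neq0\}$.
Then $v$ is a multiple of $1_A$, and $(u,z)\mapsto(u1_A,0)$ is a projection of $X$ onto $\R(v,0)$ which gives the required decomposition.

Otherwise, for each nonzero $v\in C_0(\Omega,m)$, there is a continuous function $u$ taking both signs on $\{v\neq0\}$.
The functions $v\min(1,u^+)$ and $v\min(1,u^-)$ are nonzero, disjoint, and belong to $C_0(\Omega,m)$.
Keeping the first and repeating the construction with the second, we get an infinite disjoint sequence. It spans an isometric copy of $c_0$.
\end{proof}

The integrality of $m$ has a visible effect on the answer.

\begin{example}
Let $\mathcal T$ be the set of finite sequences in $\N$. Write $|s|$ for the length of $s\in\mathcal T$, and $sn$ for $s$ followed by $n$. For $0<\lambda<1$, let $X_\lambda$ be the space of all $x\in\ell^\infty(\mathcal T)$ such that
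\[
\lim_{n\to\infty}x(sn)=\lambda x(s)\quad(s\in\mathcal T),\qquad\lim_{j\to\infty}\sup_{|s|=j}|x(s)|=0 .
\]
We claim that \emph{$X_\lambda$ is rigid if and only if $1/\lambda$ is not an integer.}

If $q:=1/\lambda\in\N$, put
\[
T(x)(s):=x(s)+\frac{\sin(2\pi q^{|s|}x(s))}{4\pi q^{|s|}}.
\]
This maps $X_\lambda$ into itself. As in the proof of $(b)\Rightarrow(c)$ above, it is a non-isometric bijection that preserves distance one in both directions.

For the converse, consider the function equal to $\lambda^{|t|-|s|}$ at each $t$ extending $s$, and to $0$ elsewhere.
It belongs to $X_\lambda$, equals $1$ at $s$, and is at most $\lambda$ at all other points.
So the evaluation $\delta_s$ is its only norming functional, and $\delta_s\in\E$.
Since $\delta_{sn}\to\lambda\delta_s$, induction gives $\lambda^j\delta_s\in\K_0$ for all $s$ and all $j\geq0$.
The functionals $\delta_s$ separate points. Hence, if $X_\lambda$ is not rigid, some $h_{\delta_s}$ is not a translation for a suitable step-isometry.
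By $(\Lambda2)$ and $(\Lambda1)$, there is an integer $n\neq0$ with $n\lambda^{-j}\in\Z$ for all $j\geq0$. This forces $1/\lambda\in\N$.
\end{example}

\section{Applications to operator algebras and random graphs}\label{appl}
We first treat the four classes of spaces for which Tingley's problem is considered in \cite{Mo}.
The subscript $sa$ denotes the self-adjoint part.

\begin{theorem}
Let $A$ be a C$^*$-algebra and $M$ a von Neumann algebra, both of dimension at least two.
\begin{enumerate}[$(a)$]
\item $A$ and the predual $M_*$ are rigid.
\item $A_{sa}$ is rigid if and only if $A$ has no nonzero commutative closed ideal.
\item $M_{*sa}$ is rigid if and only if $M$ is isomorphic to neither $\C\oplus\C$ nor $M_2(\C)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part $(a)$ is a case of Corollary \ref{cor-tests}.
For the other parts, note that if $\varphi\in\E$ is a linear combination of extreme points different from $\pm\varphi$, then $\R\varphi$ is not an $L$-summand.\smallskip

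\noindent
$(b)$ Let $I\cong C_0(L,\C)$ be a nonzero commutative closed ideal.
Its multiplier algebra is $C_b(L,\C)$, and the canonical $^*$-homomorphism $A\to C_b(L,\C)\oplus A/I$ is injective, hence isometric.
Passing to self-adjoint parts, we get \eqref{ideal} with $m=1$.

Conversely, suppose that $A_{sa}$ is not rigid, and take $\Phi$ as in Section \ref{structure} which is not a translation.
Then $y:=(\Phi(x)-x)-(\Phi(x')-x')\neq0$ for some $x,x'\in\Sigma$.
The set $\E$ consists of the pure states and their negatives.
In an irreducible representation $\pi$ of dimension at least two, orthonormal vectors $\xi,\eta$ give a relation
\[
\omega_\xi=\omega_{(\xi+\eta)/\sqrt2}+\omega_{(\xi-\eta)/\sqrt2}-\omega_\eta
\]
between four distinct pure vector states.
By Proposition \ref{prop-L}, $h_{\omega_\xi}$ is a translation, so $\omega_\xi(y)=0$. Hence $\pi(y)=0$.
The intersection of the kernels of all such $\pi$ is therefore a nonzero closed ideal.
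It is commutative, because every irreducible representation of $A$ annihilates its commutators.\smallskip

\noindent
$(c)$ For $M=\C\oplus\C$ and $M=M_2(\C)$, the space $M_{*sa}$ is isometric to $\R\oplus_\infty\R$ and $\R\oplus_\infty\ell^2_3$, respectively. So it is not rigid.

In all other cases, every maximal abelian $^*$-subalgebra of $M$ has dimension at least three.
The dual of $M_{*sa}$ is $M_{sa}$, and $\E$ is the set of self-adjoint unitaries.
Given $s\in\E$, choose nonzero orthogonal projections $p_1,p_2,p_3$ with sum $1$ that commute with $s$.
Then $s=\sum_{j=1}^3s(1-2p_j)$, and each summand is an element of $\E$ different from $\pm s$.
Thus Corollary \ref{cor-tests}$(a)$ applies.
\end{proof}

Next let $\Sigma$ be a countable dense subset of a separable Banach space, and let $0<p<1$.
The random graph of Bonato and Janssen \cite{BJ} has vertex set $\Sigma$, and each pair at distance less than one is joined independently with probability $p$.
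The set $\Sigma$ is called \emph{strongly non-Rado} if two independent graphs of this kind are almost surely non-isomorphic.
The passage from graph isomorphisms to step-isometries in the next proof is due to \cite{BJ}; see also \cite{BBGLW,BWZ}.

\begin{corollary}
Let $X$ be a separable real Banach space with $\dim X\geq2$ and with no integer-weighted ideal.
Let $\Sigma\subset X$ be a countable dense set in which different pairs of distinct points have different distances.
Then $\Sigma$ is strongly non-Rado.
\end{corollary}
\begin{proof}
If $n\geq2$ and $0<\|x-y\|<n$, there are infinitely many internally disjoint paths in $\Sigma$ from $x$ to $y$ consisting of $n$ steps of length less than one.
Hence, almost surely, for all $x,y\in\Sigma$ and $n\geq2$, the graph distance is at most $n$ exactly when $\|x-y\|<n$.
An isomorphism between two such graphs is then an isometry of $\Sigma$, by Theorems \ref{thm-structure} and \ref{thm-main}.
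By the assumption on distances, it fixes every pair of points as a set, so it is the identity.
But two independent graphs coincide with probability zero.
\end{proof}

\section{Problems}\label{problem}
Our proofs use both the surjectivity of the mapping and the preservation of distance one in both directions.
We have not been able to remove either assumption.

\begin{problem}
Let $X$ be a rigid Banach space with $\dim X\geq2$, and let $T:X\to X$ be a bijection such that $\|x-y\|=1$ implies $\|T(x)-T(y)\|=1$. Is $T$ an isometry?
\end{problem}

The answer is affirmative if $T$ is a homeomorphism, by a classical separation argument (compare \cite{RS}).
Indeed, $T$ then maps the sphere of radius one about $x$ onto a subset of the sphere of radius one about $T(x)$ whose complement in $X$ is disconnected.
That subset must be the whole sphere, and so Theorem \ref{thm-main} applies.

In finite dimension one may hope for a full analogue of the Beckman-Quarles theorem.

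\begin{problem}
Let $X$ be a normed space with $2\leq\dim X<\infty$ which is not of the form $\R\oplus_\infty Z$. For which such $X$ is every mapping $T:X\to X$ that sends pairs at distance one to pairs at distance one an isometry?
\end{problem}

Geh\'er \cite{Ge} obtained an affirmative answer for a class of planes that includes the strictly convex ones.
The difficulty for our method is that the linear candidate of Theorem \ref{thm-HU} is no longer available.

Finally, Theorem \ref{thm-main} provides non-isometric step-isometries of every exceptional space, but it does not say how flexible they are on a prescribed countable set.

\begin{problem}
Which separable Banach spaces with an integer-weighted ideal contain a countable dense set, with pairwise different distances, on which two independent Bonato-Janssen graphs are almost surely isomorphic?
\end{problem}

\begin{thebibliography}{99}
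\bibitem{A} A.~D. Aleksandrov, \emph{Mappings of families of sets}, Soviet Math. Dokl. \textbf{11} (1970).
\bibitem{BBGLW} P. Balister, B. Bollob\'as, K. Gunderson, I. Leader and M. Walters, \emph{Random geometric graphs and isometries of normed spaces}, Trans. Amer. Math. Soc. \textbf{370} (2018), 7361--7389.
\bibitem{BWZ} J. Balogh, M. Walters and A. Zs\'ak, \emph{Random geometric graphs in reflexive Banach spaces}, arXiv preprint, 2024.
\bibitem{BQ} F.~S. Beckman and D.~A. Quarles, Jr., \emph{On isometries of Euclidean spaces}, Proc. Amer. Math. Soc. \textbf{4} (1953), 810--815.
\bibitem{BB} W. Benz and H. Berens, \emph{A contribution to a theorem of Ulam and Mazur}, Aequationes Math. \textbf{34} (1987), 61--63.
\bibitem{BJ} A. Bonato and J. Janssen, \emph{Infinite random geometric graphs}, Ann. Comb. \textbf{15} (2011), 597--617.
\bibitem{Di} S.~J. Dilworth, \emph{Approximate isometries on finite-dimensional normed spaces}, Bull. London Math. Soc. \textbf{31} (1999), 471--476.
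\bibitem{Ge} Gy.~P. Geh\'er, \emph{A contribution to the Aleksandrov conservative distance problem in two dimensions}, Linear Algebra Appl. \textbf{481} (2015), 280--287.
\bibitem{HWW} P. Harmand, D. Werner and W. Werner, \emph{$M$-ideals in Banach spaces and Banach algebras}, Lecture Notes in Math. \textbf{1547}, Springer, 1993.
\bibitem{Mo} M. Mori, \emph{Tingley's problem through the facial structure of operator algebras}, J. Math. Anal. Appl. \textbf{466} (2018), 1281--1298.
\bibitem{Na} L. Nachbin, \emph{Elements of approximation theory}, Van Nostrand, 1967.
\bibitem{O} OpenAI, \emph{A positive solution to Tingley's problem}, preprint, September 2026.
\bibitem{Ra} J. Rainwater, \emph{Weak convergence of bounded sequences}, Proc. Amer. Math. Soc. \textbf{14} (1963), 999.
\bibitem{RS} Th.~M. Rassias and P. \v{S}emrl, \emph{On the Mazur-Ulam theorem and the Aleksandrov problem for unit distance preserving mappings}, Proc. Amer. Math. Soc. \textbf{118} (1993), 919--925.
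\bibitem{SV} P. \v{S}emrl and J. V\"ais\"al\"a, \emph{Nonsurjective nearisometries of Banach spaces}, J. Funct. Anal. \textbf{198} (2003), 268--278.
\bibitem{W} C. Walsh, \emph{Hilbert and Thompson geometries isometric to infinite-dimensional Banach spaces}, Ann. Inst. Fourier (Grenoble) \textbf{68} (2018), 1831--1877.
\end{thebibliography}

\end{document}
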